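# Generic hom-polytopes in all dimensions and all ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogart, Contois and Gubeladze proved that, for a generic pair of polygons, every rank-two vertex of the polytope Hom(P,Q) of affine maps is simple. They conjectured the same for full-rank vertices in every dimension. We determine the local structure of a generic hom-polytope at every face, in all dimensions and all ranks. A vertex f is simple if and only if P is a simplex or f(P) meets the interior of Q. Consequently, the conjecture holds exactly when dim P ≥ dim Q or P is a simplex. We also prove that the maximum number of vertices of Hom(P,Q), for an m-gon P and an n-gon Q, is Θ(m²n²(m+n)).

## 1. Introduction

Let $d,e\ge1$. Let $P\subset\mathbb R^d$ be a $d$-polytope with vertices $x_1,\dots,x_m$. Let
$$Q=\{y\in\mathbb R^e: a_i(y)\le b_i,\ i=1,\dots,n\}$$
be an $e$-polytope with corresponding facets $Q_1,\dots,Q_n$. The affine maps $P\to Q$ form a polytope $\operatorname{Hom}(P,Q)$ of dimension
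$$D=(d+1)e.$$
It has $mn$ facets, given by the incidences $f(x_j)\in Q_i$ [BCG, Proposition 2.1]. A vertex is *simple* if it lies on exactly $D$ facets. The *rank* of $f$ is $\dim f(P)$, and *full rank* means rank $\min(d,e)$.

Following [BCG], we parametrize $P$ by its vertices, and $Q$ by the $a_i$ with the normalization $b_i=1$. This gives open semialgebraic parameter spaces $R_{d,m}\subset\mathbb R^{dm}$ and $R'_{e,n}\subset\mathbb R^{en}$. We consider only parameters for which these are nonempty.

### Previous results

The main genericity theorem of Bogart, Contois and Gubeladze [BCG, Theorem 6.1] treats $d=e=2$. It says that on a dense open subset of $R_{2,m}\times R'_{2,n}$, every rank-two vertex is simple. Its proof checks 31 determinants by computer. They proposed the following generalization.

**Conjecture** [BCG, Conjecture 6.4]. For all $d,e,m,n$, there is a dense open subset of $R_{d,m}\times R'_{e,n}$ on which every full-rank vertex of $\operatorname{Hom}(P,Q)$ is simple.

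Gubeladze and Love [GL] later studied vertex maps between simplices, cubes and crosspolytopes. I know of no subsequent progress on the conjecture.

For polygons, the best general bound on the number of vertices known to me is $O(m^3n^3)$, from the Upper Bound Theorem [M]. Examples with $\Theta(n^3)$ and $\Theta(m^3)$ vertices appear in [BCG, Propositions 7.3 and 7.4]. For the four-dimensional section consisting of similarities, Agarwal, Amenta and Sharir [AAS] proved the tight bound $\Theta(mn^2)$. Chan and Hair [CH] obtained finer bounds for placements with four contact vertices.

### New results

The *contact faces* of $f\in\operatorname{Hom}(P,Q)$ are
$$G_i(f)=\{x\in P:f(x)\in Q_i\},\qquad i=1,\dots,n.$$
Each is a face of $P$, possibly empty or equal to $P$. Put $p_j=(x_j,1)\in\mathbb R^{d+1}$. For a face $G$, put
$$U(G)=\operatorname{span}\{p_j:x_j\in G\}.$$
Then $\dim U(G)=\dim G+1$, with the convention $\dim\emptyset=-1$.

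**Definition.** The pair $(P,Q)$ is *transversal* if, for every $f\in\operatorname{Hom}(P,Q)$, the sum
$$\sum_{i=1}^n a_i\otimes U(G_i(f))\ \subset\ (\mathbb R^e)^*\otimes\mathbb R^{d+1}$$
is direct.

For a small linear functional $w$ on $\mathbb R^d$, let $P_w$ be the image of $P$ under the projective map $\pi_w(x)=x/(1+w(x))$. For $\beta\in\mathbb R^n$ near $b$, let $Q_\beta=\{y:a_i(y)\le\beta_i\text{ for all }i\}$.

**Theorem A.** Let $P$ and $Q$ be arbitrary polytopes.

1. The pair $(P_w,Q_\beta)$ is transversal for all $(w,\beta)$ near $(0,b)$ outside the zero sets of finitely many nonzero polynomials of degree at most two.
2. Suppose $(P,Q)$ is transversal and $f$ lies in the relative interior of a face $\Phi$ of $\operatorname{Hom}(P,Q)$. Then
$$\operatorname{codim}\Phi=\sum_{i=1}^n\bigl(\dim G_i(f)+1\bigr).\tag{1}$$
The face of the dual polytope corresponding to $\Phi$ is combinatorially the join of $G_1(f),\dots,G_n(f)$.

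The perturbation uses only $d+n$ parameters. It preserves the projective type of $P$ and the facet normals of $Q$.

Let $\mathcal U\subset R_{d,m}\times R'_{e,n}$ be the set of transversal pairs with $P$ simplicial. Let $k(f)$ be the number of facets of $Q$ that contain $f(P)$.

**Theorem B.** The set $\mathcal U$ is open and dense. Let $(P,Q)\in\mathcal U$, and let $f$ lie in the relative interior of a face $\Phi$. Then $\Phi$ lies on exactly
$$\operatorname{codim}\Phi+k(f)(m-d-1)\tag{2}$$
facets. In particular, a vertex $f$ of any rank is simple if and only if $P$ is a simplex or $f(P)$ meets the interior of $Q$.

The vertex figure at any vertex $f$ is combinatorially the join of $k(f)$ copies of the dual of $P$ and a simplex with $(e-k(f))(d+1)$ vertices.

**Corollary C.** The conjecture holds for $(d,e,m,n)$ if and only if $d\ge e$ or $m=d+1$.

For full-rank maps, only one of the two polytopes needs to be generic, and more degenerate vertices occur only in higher codimension.

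**Theorem D.** Let $s\ge1$.

1. Fix any simple $Q$. The set of $P\in R_{d,m}$ for which some $f\in\operatorname{Hom}(P,Q)$ of rank $e$ lies on at least $D+s$ facets has codimension at least $s$.
2. Fix any simplicial $P$. The set of $Q\in R'_{e,n}$ for which some $f\in\operatorname{Hom}(P,Q)$ of rank $d$ with $k(f)=0$ lies on at least $D+s$ facets has codimension at least $s$.

Thus, in [BCG, Theorem 6.1], either one of the polygons may be prescribed arbitrarily.

Finally, let $V(m,n)$ be the maximum number of vertices of $\operatorname{Hom}(P,Q)$ over all convex $m$-gons $P$ and $n$-gons $Q$.

**Theorem E.** There is an absolute constant $c_0>0$ such that, for all $m,n\ge3$,
$$c_0\,m^2n^2(m+n)\ \le\ V(m,n)\ \le\ 3\,m^2n^2(m+n).$$

For two $n$-gons the maximum therefore has order $n^5$, whereas the Upper Bound Theorem gives $O(n^6)$. None of the proofs uses a computer.

## 2. Transversality: proof of Theorem A

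Identify an affine map $f$ with the linear map $\hat f:\mathbb R^{d+1}\to\mathbb R^e$ satisfying $\hat f(x,1)=f(x)$. A tensor $a\otimes p$ acts on such maps as the linear functional $\hat f\mapsto a(\hat fp)$. The inequalities defining $\operatorname{Hom}(P,Q)$ are then
$$(a_i\otimes p_j)(\hat f)\le b_i .$$

**Part 1.** Work in a neighbourhood of $(0,b)$ in which $1+w>0$ on $P$ and $Q_\beta$ is an $e$-polytope with $n$ facets. Define
$$u(x,t)=t+w(x),\qquad T(x,t)=(x,u(x,t)).$$
Then $T$ is a linear automorphism of $\mathbb R^{d+1}$, and
$$Tp_j=u(p_j)\,(\pi_w(x_j),1).\tag{3}$$
The faces of $P_w$ are the sets $\pi_w(G)$, where $G$ is a face of $P$. By (3), $U(\pi_w(G))=TU(G)$.

Call a tuple $(G_1,\dots,G_n)$ of faces of $P$ *dependent* if the sum $\sum_i a_i\otimes U(G_i)$ is not direct. Since $\mathrm{id}\otimes T$ is invertible, $(P_w,Q_\beta)$ fails to be transversal exactly when some $g\in\operatorname{Hom}(P_w,Q_\beta)$ has contact faces $\pi_w(G_i)$ for a dependent tuple.

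For each of the finitely many dependent tuples, fix vectors
$$z_i=(\xi_i,\tau_i)\in U(G_i),\quad\text{not all zero},\qquad\text{with}\quad\sum_i a_i\otimes z_i=0.$$
This choice does not depend on $(w,\beta)$.

Suppose that $g$ has contact faces $\pi_w(G_i)$. By (3), for every $x_j\in G_i$ we have
$$a_i(\hat gTp_j)=\beta_i\,u(p_j).$$
By linearity, $a_i(\hat gTz_i)=\beta_iu(z_i)$. Summing over $i$ gives
$$0=\Bigl(\sum_i a_i\otimes z_i\Bigr)(\hat gT)=\sum_i\beta_i\bigl(\tau_i+w(\xi_i)\bigr).\tag{4}$$

The right side of (4) is a polynomial in $(w,\beta)$ of degree at most two, and it does not involve $g$. Its coefficients are the coordinates of the $z_i$, so it is nonzero. Outside the zero sets of these finitely many polynomials, no dependent tuple occurs. This proves part 1.

**Part 2.** The normal cone at $f$ is generated by the normals of the inequalities that are tight at $f$. It therefore equals
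$$\sum_i a_i\otimes\operatorname{cone}\{p_j:x_j\in G_i(f)\}.$$
By transversality, this is the direct sum of the cones over the contact faces. Its dimension is $\operatorname{codim}\Phi$, which gives (1). The dual face of $\Phi$ is a cross-section of the normal cone, and the direct sum of the cones over several polytopes is the cone over their join. ∎

**Remark.** Perturbing right-hand sides is the classical way to remove degeneracy in linear programming. Here it is not enough by itself. Project a square, parallel to one of its sides, onto an edge of any polygon $Q$. The right side of (1) is $3+2+2>6$, so the pair is never transversal.

Perturbing only $P$ is not enough either, because a constant map to a non-simple vertex of $Q$ violates (1).

## 3. Generic pairs and the conjecture

We use two standard facts [Z]. Simplicial polytopes form a dense open subset of $R_{d,m}$, on which the labelled face lattice is locally constant. The same holds for simple polytopes in $R'_{e,n}$.

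### Proof of Theorem B

**Density.** Approximate the source by a simplicial polytope $P$, and apply Theorem A(1). The polytope $P_w$ is still simplicial, and $Q_\beta$ has normalized parameters $a_i/\beta_i$ close to $a_i$.

**Openness.** Suppose that pairs $(P^\nu,Q^\nu)\notin\mathcal U$ converge to $(P,Q)\in\mathcal U$. For large $\nu$, the polytope $P^\nu$ is simplicial and has the same labelled face lattice as $P$. Hence there are maps $f^\nu\in\operatorname{Hom}(P^\nu,Q^\nu)$ at which the sum in the definition of transversality is not direct.

For large $\nu$, these maps send a fixed ball into a fixed bounded set, so they form a bounded sequence. Pass to a subsequence on which $f^\nu\to f\in\operatorname{Hom}(P,Q)$ and the index sets
$$J_i=\{j:x_j^\nu\in G_i(f^\nu)\}$$
are constant. Then $J_i$ indexes a face $H_i$ of $P$ with $\dim H_i=\dim G_i(f^\nu)$. By continuity, $H_i\subset G_i(f)$.

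Choose $B_i\subset J_i$ such that $(p_j)_{j\in B_i}$ is a basis of $U(H_i)$. Since $(P,Q)$ is transversal, the tensors $a_i\otimes p_j$, for $1\le i\le n$ and $j\in B_i$, are linearly independent. So are the tensors $a_i^\nu\otimes p_j^\nu$ for large $\nu$. Their number is $\sum_i\dim U(G_i(f^\nu))$. The sum at $f^\nu$ is therefore direct, a contradiction.

**Local structure.** The number of facets containing $\Phi$ is $\sum_i|\operatorname{vert}G_i(f)|$. Exactly $k(f)$ contact faces equal $P$, and each of these has $(d+1)+(m-d-1)$ vertices. Every other contact face is a simplex or empty, so it has $\dim G_i(f)+1$ vertices. Thus (1) implies (2).

A convex subset of $\partial Q$ lies in a facet. Hence $k(f)=0$ if and only if $f(P)$ meets the interior of $Q$. This gives the criterion for simplicity.

At a vertex, (1) shows that the proper contact faces have $D-k(f)(d+1)$ vertices in total, and their join is a simplex. The vertex figure is combinatorially dual to the corresponding facet of the dual polytope. The dual of a join is the join of the duals, so Theorem A(2) gives the last assertion. ∎

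### Proof of Corollary C

If $d\ge e$, a full-rank map has $e$-dimensional image, so $k(f)=0$. If $m=d+1$, the last term of (2) vanishes. In both cases the conjecture holds on $\mathcal U$.

Now suppose $d<e$ and $m>d+1$. Start with an $e$-simplex and truncate a vertex $n-e-1$ times. The result is a simple polytope with $n$ facets, at least one of which is a simplex. Hence the set
$$\mathcal O=\{(P,Q): Q\text{ is simple and has a $d$-simplex as a face}\}$$
is nonempty and open. Every dense open set meets $\mathcal O\cap\mathcal U$. It suffices to find a non-simple vertex of rank $d$ for each pair in $\mathcal O\cap\mathcal U$.

Let $\Delta=\operatorname{conv}(q_0,\dots,q_d)$ be a simplex face of $Q$. The cone of affine functions that are nonnegative on $P$ is generated by functions vanishing on facets of $P$. By Carathéodory's theorem,
$$1=\psi_0+\dots+\psi_t,\qquad t\le d,$$
where the $\psi_l$ are linearly independent, are nonnegative on $P$, and each vanish on a facet of $P$. Define
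$$f(x)=\sum_{l=0}^t\psi_l(x)\,q_l\ \in\ \Delta.$$

Exactly $e-d$ facets of $Q$ contain $\Delta$, and their contact faces equal $P$. For each $l\in\{0,\dots,d\}$, one further facet of $Q$ meets $\Delta$ in the facet opposite $q_l$. Its contact face is a facet of $P$ if $l\le t$, and is $P$ if $l>t$. So the right side of (1) is at least
$$(e-d)(d+1)+(t+1)d+(d-t)(d+1)=D+d-t.$$
The left side is at most $D$. Therefore $t=d$ and $f$ is a vertex.

The functions $\psi_0,\dots,\psi_d$ are then a basis of the affine functions on $\mathbb R^d$, so $f$ has rank $d$. By (2), it lies on $D+(e-d)(m-d-1)>D$ facets. ∎

The smallest counterexample maps a generic quadrilateral into a facet of a tetrahedron. It is a rank-two vertex lying on ten facets of a nine-dimensional polytope.

## 4. Fixing one polytope: proof of Theorem D

We use two standard facts about semialgebraic sets [BCR]. Projection does not increase dimension. Also, if all fibres of a semialgebraic map $Z\to\mathbb R^D$ have dimension at most $h$, then $\dim Z\le D+h$.

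Normalize $b_i=1$. Fix a set $S$ of index pairs $(i,j)$ with $|S|\ge D+s$. There are finitely many such sets, so it suffices to treat maps whose set of incidences is exactly $S$. These maps satisfy
$$a_i(f(x_j))=1\qquad\text{for }(i,j)\in S.\tag{5}$$

**Part 1.** Let $Z$ be the semialgebraic set of pairs $(f,P)$ such that $f\in\operatorname{Hom}(P,Q)$ has rank $e$ and incidence set $S$. Fix an $f$ that occurs in $Z$.

For each $j$, the $a_i$ with $(i,j)\in S$ are normals of facets through a common point of the simple polytope $Q$. They are therefore linearly independent. They remain independent after composition with the linear part of $f$, which is surjective. Thus (5) consists of $|S|$ independent affine equations in $(x_1,\dots,x_m)$. It follows that
$$\dim Z\le D+dm-|S|\le dm-s.$$
Projecting $Z$ to $R_{d,m}$ proves the claim.

**Part 2.** Let $Z$ be the analogous set of pairs $(f,Q)$, and fix an $f$ that occurs in $Z$. Since $k(f)=0$, for each $i$ the $x_j$ with $(i,j)\in S$ are the vertices of a proper face of $P$. They are affinely independent because $P$ is simplicial.

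Their images under the injective map $f$ are affinely independent and lie on a hyperplane missing the origin. These images are therefore linearly independent. Thus (5) consists of $|S|$ independent affine equations in $(a_1,\dots,a_n)$, and $\dim Z\le en-s$. Projecting to $R'_{e,n}$ finishes the proof. ∎

## 5. The upper bound in Theorem E

From now on $P$ and $Q$ are polygons. Write $v(P,Q)$ for the number of vertices of $\operatorname{Hom}(P,Q)$.

**Lemma 1.** The maximum $V(m,n)$ is attained in $\mathcal U$, and it is nondecreasing in $m$ and in $n$.

*Proof.* Let polygons $P^\nu\to P$ and $Q^\nu\to Q$ converge in the Hausdorff metric, and suppose $v(P^\nu,Q^\nu)\le N$ for all $\nu$. We claim that $v(P,Q)\le N$.

The polytopes $\operatorname{Hom}(P^\nu,Q^\nu)$ are uniformly bounded. Along a subsequence, their vertices converge to at most $N$ points of $\operatorname{Hom}(P,Q)$. A map with $f(P)\subset\operatorname{int}Q$ belongs to $\operatorname{Hom}(P^\nu,Q^\nu)$ for large $\nu$, so it lies in the convex hull of these limit points. Such maps are dense in $\operatorname{Hom}(P,Q)$, which proves the claim.

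The lemma follows because $\mathcal U$ is dense and every $l$-gon is a limit of $(l+1)$-gons. ∎

The *depth* of an indexed family of intervals is the largest number of members containing a common point. Intervals may be open, closed, half-open or single points.

**Lemma 2.** Let $\mathcal I$ and $\mathcal J$ be finite families of nonempty intervals, of depths at most $\delta$ and $\delta'$. At most $\delta'|\mathcal I|+\delta|\mathcal J|$ pairs $(I,J)\in\mathcal I\times\mathcal J$ intersect.

*Proof.* Shrink the intervals to compact ones, keeping a common point of each intersecting pair. In each such pair, the left endpoint of one interval lies in the other. Count the pairs by these endpoints. ∎

By Lemma 1, we may assume $(P,Q)\in\mathcal U$. There are $n$ vertices of rank zero and at most $mn(n-1)$ of rank one [BCG, Corollary 4.3(4)]. Together these number at most $mn^2$. All other vertices are simple, by Theorem B.

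**Step 1: reduction to triples of incidences.** We use Seidel's argument [S]. Choose a linear functional taking distinct values at the vertices of $\operatorname{Hom}(P,Q)$. At a simple vertex, some three of the six edges all go up or all go down. They span a 3-face of which the vertex is the lowest or the highest point. Hence the number of simple vertices is at most twice the number of 3-faces containing a simple vertex.

Such a 3-face lies on exactly three facets and is determined by them. Write these facets as incidences
$$f(v_l)\in E_l,\qquad l=1,2,3,$$
where the $v_l$ are vertices of $P$ and the $E_l$ are edges of $Q$. At most $m\binom n2\cdot mn\le m^2n^3/2$ sets of three incidences repeat a vertex. Likewise, at most $m^3n^2/2$ repeat an edge. Let $N$ be the number of remaining 3-faces.

**Step 2: two families of intervals.** For an ordered triple $\mathbf v$ of distinct vertices of $P$, put
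$$I(\mathbf v)=\left\{\frac{\varphi(v_2)}{\varphi(v_3)}:\ \varphi\text{ affine},\ \varphi(v_1)=0,\ \varphi>0\text{ on }P\setminus\{v_1\}\right\}.$$

For each edge $E$ of $Q$, let $E^\circ$ be its relative interior. Fix a nonzero affine function $\ell_E$ that vanishes on $E$ and is nonnegative on $Q$. For an ordered triple $\mathbf E$ of distinct edges, put
$$J(\mathbf E)=\left\{\frac{\ell_{E_1}(y_2)}{\ell_{E_1}(y_3)}:\ y_2\in E_2^\circ,\ y_3\in E_3^\circ\right\}.$$
Both sets are continuous images of nonempty convex sets, so they are intervals in $(0,\infty)$.

Take $f$ in the relative interior of one of the $N$ faces. It has only the three listed incidences. Hence $f(v_l)\in E_l^\circ$ for each $l$, and $\varphi=\ell_{E_1}\circ f$ vanishes on $P$ only at $v_1$. Therefore
$$\varphi(v_2)/\varphi(v_3)\in I(\mathbf v)\cap J(\mathbf E).$$
The three incidences can be ordered in six ways. So at least $6N$ pairs $(\mathbf v,\mathbf E)$ have intersecting intervals.

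**Step 3: the family $I(\mathbf v)$ has depth at most $2m^2$.** The affine functions that are nonnegative on $P$ form a cone over the dual polygon. Those vanishing only at a given vertex $v_1$ form the cone over the corresponding open edge.

Fix $\rho>0$ and the vertices $v_2,v_3$. The equation $\varphi(v_2)=\rho\,\varphi(v_3)$ defines a plane through the origin, which meets the plane of the dual polygon in at most a line. A line meets at most two open edges of a convex polygon. So $\rho\in I(\mathbf v)$ for at most two choices of $v_1$.

**Step 4: the family $J(\mathbf E)$ has depth at most $4n^2$.** Fix $\rho>0$ and $E_1$. The intervals $A_E=\ell_{E_1}(E^\circ)$, for $E\ne E_1$, have depth at most two, because a level line of $\ell_{E_1}$ meets at most two open edges of $Q$.

We have $\rho\in J(\mathbf E)$ if and only if $A_{E_2}$ meets $\rho A_{E_3}$. By Lemma 2, this holds for at most $4n$ pairs $(E_2,E_3)$. Now sum over $E_1$.

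**Step 5: the count.** A second application of Lemma 2 gives
$$6N\le 4n^2\cdot m^3+2m^2\cdot n^3.$$
Consequently,
$$
\begin{aligned}
v(P,Q)&\le mn^2+2\left(N+\tfrac12m^3n^2+\tfrac12m^2n^3\right)\\
&\le mn^2+\tfrac73m^3n^2+\tfrac53m^2n^3\ \le\ 3m^2n^2(m+n).
\end{aligned}
$$
This proves the upper bound. ∎

## 6. The lower bound in Theorem E

Both constructions use the affine symmetries of the parabola $\gamma(t)=(t,t^2)$. Put
$$\ell_{s,t}(X,Y)=Y-(s+t)X+st,\qquad \ell_t=\ell_{t,t}.$$
Then $\ell_{s,t}(\gamma(\tau))=(\tau-s)(\tau-t)$, and $\ell_t=0$ is the tangent line at $\gamma(t)$. For $h\ne0$, the affine automorphism
$$g_{c,h}(X,Y)=(c+hX,\ c^2+2chX+h^2Y)$$
satisfies
$$g_{c,h}(\gamma(t))=\gamma(c+ht),\qquad \ell_{c+ht}\circ g_{c,h}=h^2\ell_t.$$

The set $\{1,\dots,L\}$ contains exactly $\lfloor(L-1)^2/4\rfloor$ progressions $(c-h,c,c+h)$ with $h>0$.

For an integer $r\ge1$ and small $\varepsilon>0$, define three clusters
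$$C_\sigma=\{\sigma,\ \sigma+\varepsilon,\ \dots,\ \sigma+r\varepsilon\},\qquad \sigma\in\{-1,0,1\},$$
and let $C$ be their union. Each construction involves finitely many choices, so one sufficiently small $\varepsilon$ will work for all of them.

### First construction

Let $n\ge4$, and put
$$P=\operatorname{conv}\gamma(C),\qquad Q=\{\ell_1\ge0,\ \dots,\ \ell_{n-1}\ge0,\ \ell_{0,n}\le0\}.$$
The polygon $P$ has $3r+3$ vertices. The set $Q$ is bounded, because the slope $n$ of its last line lies strictly between the slopes $2$ and $2(n-1)$. The last inequality is needed for boundedness. For $t=1,\dots,n-1$, the point $\gamma(t)$ satisfies $\ell_t=0$ and satisfies all the other inequalities strictly. So $Q$ is an $n$-gon.

Choose a progression $(c-h,c,c+h)$ in $\{1,\dots,n-1\}$. For each $\sigma$, choose one of the $r$ edges $[\gamma(s),\gamma(s+\varepsilon)]$ of $P$ with $s,s+\varepsilon\in C_\sigma$. Its defining function $\lambda_\sigma=\ell_{s,s+\varepsilon}$ is nonnegative on $P$ and tends to $\ell_\sigma$ as $\varepsilon\to0$.

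Any three tangent lines of the parabola bound a triangle, so for small $\varepsilon$ the three lines $\lambda_\sigma=0$ do too. There is exactly one affine map $f$ sending each line $\lambda_\sigma=0$ into the line $\ell_{c+h\sigma}=0$, since it must match the corners of the two triangles. As $\varepsilon\to0$, we have $f\to g_{c,h}$.

We check that $f(P)\subset Q$ for small $\varepsilon$.

- The function $\ell_{c+h\sigma}\circ f$ is a multiple of $\lambda_\sigma$, and the multiplier tends to $h^2>0$. So it is nonnegative on $P$.
- The images of the vertices of $P$ tend to the three points $\gamma(c+h\sigma)$. All the other inequalities of $Q$ are strict at these points.

The six incidences of $f$ determine it uniquely, so it is a vertex. Its contact faces recover all our choices, so different choices give different vertices. By Lemma 1,
$$V(m,n)\ge\left(\left\lfloor\frac m3\right\rfloor-1\right)^3\left\lfloor\frac{(n-2)^2}4\right\rfloor\qquad(m\ge6,\ n\ge4).\tag{6}$$

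### Second construction

Let $m\ge3$, and put
$$P=\operatorname{conv}\{\gamma(1),\dots,\gamma(m)\},\qquad Q=\{\ell_t\ge0\text{ for all }t\in C,\ \ Y\le m^2\}.$$
For small $\varepsilon$, the polygon $Q$ has $3r+4$ edges. Consecutive tangents from the cluster $C_\sigma$ meet in $r$ vertices of $Q$, all of which tend to $\gamma(\sigma)$.

Choose a progression $(c-h,c,c+h)$ in $\{1,\dots,m\}$. For each $\sigma$, choose one of these $r$ vertices and call it $q_\sigma$. Let $f$ be the affine map with
$$f(\gamma(c+h\sigma))=q_\sigma,\qquad\sigma=-1,0,1.$$
Then $f\to g_{c,h}^{-1}$ as $\varepsilon\to0$.

For any other vertex $\gamma(j)$ of $P$, the image tends to $\gamma(\tau)$, where $\tau=(j-c)/h$. Here $\tau\notin\{-1,0,1\}$ and $\tau^2<m^2$. Since $\ell_\sigma(\gamma(\tau))=(\tau-\sigma)^2>0$ for each $\sigma$, this image lies in the interior of $Q$ for small $\varepsilon$.

Thus $f\in\operatorname{Hom}(P,Q)$. It sends three affinely independent vertices of $P$ to vertices of $Q$, so its incidences determine it and it is a vertex. These are the only vertices of $P$ sent to $\partial Q$, so different choices again give different maps. By Lemma 1,
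$$V(m,n)\ge\left\lfloor\frac{(m-1)^2}4\right\rfloor\left\lfloor\frac{n-4}3\right\rfloor^3\qquad(m\ge3,\ n\ge7).\tag{7}$$

### Conclusion

For $m,n\ge7$, inequalities (6) and (7) give $V(m,n)=\Omega(m^3n^2+m^2n^3)$.

For $m\le6$, use $V(m,n)\ge V(3,n)=n^3$, which holds because $\operatorname{Hom}(P,Q)\cong Q^3$ when $P$ is a triangle.

For $n\le6$, use
$$V(m,n)\ge V(m,3)\ge 3+\frac{m(m-2)(m-4)}4.$$
This counts the three constant vertex maps and the rank-two vertex maps from a regular $m$-gon to a triangle [BCG, Proposition 7.4]. The proof of Theorem E is complete. ∎

## References

[AAS] P. K. Agarwal, N. Amenta, M. Sharir, *Largest placement of one convex polygon inside another*, Discrete Comput. Geom. 19 (1998), 95–104.

[BCG] T. Bogart, M. Contois, J. Gubeladze, *Hom-polytopes*, Math. Z. 273 (2013); arXiv:1111.3880. Statement numbers refer to the arXiv version.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

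[CH] T. M. Chan, I. M. Hair, *Convex polygon containment: improving quadratic to near linear time*, SoCG 2024; arXiv:2403.13292.

[GL] J. Gubeladze, J. Love, *Vertex maps between △, □, and ◇*, Geom. Dedicata 176 (2015); arXiv:1304.3775.

[M] P. McMullen, *The maximum numbers of faces of a convex polytope*, Mathematika 17 (1970), 179–184.

[S] R. Seidel, *The upper bound theorem for polytopes: an easy proof of its asymptotic version*, Comput. Geom. 5 (1995), 115–116.

[Z] G. M. Ziegler, *Lectures on Polytopes*, Springer, 1995.
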